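\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Operator Kantor pairs: projectivity and the prime 5}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbier, De Medts and Smet attached to each operator Kantor pair $(G^+,G^-)$ a $5$-graded Lie algebra $L$ and a group $G$ of automorphisms of $L$. They recovered $G^\pm$ from $G$ and the grading when $G^+$ and $G^-$ are projective, and they showed that Kantor pairs come from operator Kantor pairs when $30$ is invertible. We prove that the first hypothesis is unnecessary and that the second is optimal. Over any commutative ring, $G^+$ and $G^-$ are exactly the positive and negative parts of $G$. All Kantor pairs over a ring $\Phi$ come from operator Kantor pairs if and only if $1/30\in\Phi$. If $1/6\in\Phi$, those that do are characterized by one identity of degree $9$. In characteristic $5$, this identity fails even for a finite-dimensional structurable algebra.
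\end{abstract}

\paragraph{2020 Mathematics Subject classification:} 17B60, 17B70, 17B50, 17A30, 17C99

\paragraph{Keywords} graded Lie algebras, Kantor pairs, structurable algebras, projective elementary group

\section*{Introduction}

Kantor pairs \cite{Kan72,AF99} describe the components of degree $\pm1$ of $5$-graded Lie algebras, and Allison's structurable algebras \cite{All78} supply their unital examples. To pass from such a pair to a group one has to exponentiate, which is delicate when small primes are not invertible. For Jordan pairs, Ottmar Loos \cite{Loos95} defined the projective elementary group over every ring by means of the quadratic operators. Sigiswald Barbier, Tom De Medts and Michiel Smet \cite{BDS} introduced operator Kantor pairs for the same purpose in the $5$-graded case. Smet has since studied those related to cubic norms \cite{Sme25}.

Two of the main results of \cite{BDS} carry a hypothesis. The first, \cite[Theorem 3.26]{BDS}, determines the positive part and the Lie algebra of the projective elementary group $G$ of an operator Kantor pair $(G^+,G^-)$. It assumes that $G^+$ and $G^-$ are projective, and \cite[Remark 3.27]{BDS} leaves open whether this is needed. The second, \cite[Corollary 4.5]{BDS}, identifies Kantor pairs with operator Kantor pairs over rings containing $1/30$, although the operators themselves can be defined as soon as $6$ is invertible.

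The prime $5$ enters through the question whether the truncated exponentials are automorphisms. Lien Boelaert, Tom De Medts and Anastasia Stavrova call a $5$-graded Lie algebra \emph{algebraic} if they are. They proved algebraicity in characteristic different from $2$, $3$ and $5$, and also for central simple structurable division algebras in characteristic $5$ \cite[Lemma 3.1.7 and Theorem 4.2.8]{BDMS}. Using the classification of simple modular Lie algebras, Stavrova \cite{Sta} extended this to all finite-dimensional central simple structurable algebras and Kantor pairs in characteristic $5$. To our knowledge, the general case has remained open.

We settle both questions.
\begin{enumerate}
\item Projectivity can be dropped. For every operator Kantor pair and every scalar extension $K$, the positive part of $G(K)$ is $\exp G^+(K)$. More generally, the stabilizer of the filtration of the Lie algebra is a semidirect product $G^0(K)\ltimes\exp G^+(K)$. The description of $\Lie(G)$ also holds in general (Theorem \ref{thm:main}).
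\item If $1/6\in\Phi$, a Kantor pair comes from an operator Kantor pair if and only if it satisfies an explicit identity of degree $9$, which can be tested on spanning sets (Theorem \ref{thm:criterion}).
\item All Kantor pairs over a ring $\Phi$ come from operator Kantor pairs if and only if $1/30\in\Phi$ (Theorem \ref{thm:sharp}).
\item Over every field of characteristic $5$ there is a finite-dimensional unital structurable algebra that is not algebraic, so that it does not come from an operator Kantor pair (Theorem \ref{thm:struct}).
\end{enumerate}

The proof in \cite{BDS} of the projective case recovers $G^+$ from the group-like elements of a Hopf algebra, and this step fails in general (Remark \ref{rem:hopf}). We work with automorphisms instead, and show that formal quasi-inverses exist in every operator Kantor pair. This extends the formal version of \cite[Theorem 1.4]{Loos95}. The idea of using binomial coefficients to confine an obstruction to prime power degrees is due to John Faulkner \cite{Fau00} and also appears in \cite[Appendix A]{BDS}. Our use of the grading torus follows the dynamic method of \cite[Section 2.1]{CGP}.

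\paragraph{Outline.}
Section \ref{se:unip} measures the difference between $\exp G^+$ and the group of all positive unipotent automorphisms. Section \ref{se:group} treats quasi-inverses and proves the first result. Section \ref{se:kantor} contains the criterion and the optimality of $1/30$, and Section \ref{se:struct} the structurable example. The last two sections do not depend on Section \ref{se:group}.

\bigskip

We fix a commutative unital ring $\Phi$, and $K$ always denotes a commutative associative unital $\Phi$-algebra. Group commutators are $[g,h]=g^{-1}h^{-1}gh$. Numbers in citations of \cite{BDS} refer to the version of March 30, 2023.

\section{Unipotent automorphisms}\label{se:unip}

In this section and the next, $(G^+,G^-)$ is an arbitrary operator Kantor pair over $\Phi$ in the sense of \cite[Definition 3.21]{BDS}. We first list the properties that we need. Then we describe $\exp G^+$ as the common kernel of two homomorphisms.

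\subsection{Definitions and basic properties}

We use only four consequences of the axioms. The following three are in \cite[Section 1.1, Definition 3.9 and Lemmas 3.16, 3.20 and 3.25]{BDS}. The fourth is stated in Section \ref{ss:gauss}.
\begin{enumerate}
\item[(K1)] The associated Lie algebra $L=L_{-2}\oplus\dots\oplus L_2$ is generated by $L_1$, $L_{-1}$ and an element $\zeta\in L_0$ such that $\ad\zeta$ is multiplication by $i$ on $L_i$. We have $L_{\pm2}=[L_{\pm1},L_{\pm1}]$.
\item[(K2)] The $G^\pm$ are group functors with natural endomorphisms $g\mapsto\lambda\cdot g$ for $\lambda\in K$. There are $\Phi$-modules $G_2^\pm$ and natural exact sequences
\[ G_2^\pm\otimes K\longrightarrow G^\pm(K)\longrightarrow L_{\pm1}\otimes K\longrightarrow0, \]
and $\Lie(G^\pm)=L_{\pm1}\oplus G_2^\pm$.
\item[(K3)] There are natural homomorphisms $g\mapsto\exp(g)=1+g_1+g_2+g_3+g_4$ from $G^\pm(K)$ to the units of $\End_\Phi(L)\otimes K$, and $\exp(g)$ acts on $L_K=L\otimes K$ as an automorphism. Here $g_i$ has degree $\pm i$, $(\lambda\cdot g)_i=\lambda^ig_i$, and $g_1=\ad a$ for the image $a$ of $g$ in $L_{\pm1}\otimes K$. For $z\in G_2^\pm\otimes K$ we have $\exp(\lambda z)=1+\lambda z_2+\lambda^2z_4$. If $K=\Phi$, then $z\mapsto z_2$ is injective.
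\end{enumerate}
By (K2), $G^\pm(K')\to G^\pm(K)$ is surjective whenever $K'\to K$ is. The opposite pair $(G^-,G^+)$ is an operator Kantor pair whose Lie algebra is $L$ with the grading reversed. This is what we mean by \emph{symmetry}.

\begin{definition}
Let $E(K)=\End_K(L_K)$, a graded algebra with degrees between $-4$ and $4$. Let $U^\pm(K)$ be the group of automorphisms of $L_K$ of the form $u=1+u_1+\dots+u_4$ with $u_i$ of degree $\pm i$. Let $H^\pm(K)\le U^\pm(K)$ be the image of $G^\pm(K)$. We put $\lambda\cdot u=1+\sum\lambda^iu_i$, which defines endomorphisms of $U^\pm(K)$ preserving $H^\pm(K)$.

Let $D_i(K)$ be the module of derivations of $L_K$ of degree $i$, and set
\[ S(K)=\{z_2\mid z\in G_2^+\otimes K\}\subseteq D_2(K),\qquad C_2(K)=D_2(K)/S(K),\qquad C_3(K)=D_3(K). \]
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The map $\ad\colon L_1\otimes K\to D_1(K)$ is bijective, $D_4(K)=0$, and $pC_p(K)=0$ for $p=2,3$.
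\item Let $c\in U^+(K)$ with $c_1=0$. Then $c_2$ and $c_3$ are derivations, they determine $c$, and $c$ is central in $U^+(K)$. If also $c\in H^+(K)$, then $c=\exp(z)$ with $z\in G_2^+\otimes K$, so that $c_3=0$.
\item For $g\in U^+(K)$ we have $2g_2-g_1^2=-\ad(g_2\zeta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying $d\in D_i(K)$ to $[\zeta,l]$ gives $id=-\ad(d\zeta)$. Together with $[a,\zeta]=-a$ for $a\in L_1\otimes K$, this proves the first claim. It also gives $3D_3(K)=0$ and $2D_2(K)\subseteq\ad(L_2\otimes K)$. The last module lies in $S(K)$, since it is additively generated by the elements $[g_1,g_1']=[g,g']_2$ with $g,g'\in H^+(K)$. A derivation of degree $4$ kills the generators in (K1). This proves (1).

The identity $c[a,b]=[ca,cb]$ shows that $c_2$ and $c_3$ are derivations. If $c'$ agrees with $c$ in degrees at most $3$, then $c^{-1}c'-1\in D_4(K)=0$. For $u\in U^+(K)$ with $u_1=\ad a$, the commutator $[c,u]$ has no components of degree $1$ and $2$. Its component of degree $3$ is $[c_2,\ad a]=\ad(c_2a)=0$, so $[c,u]=1$. The last claim of (2) follows from (K2) and the injectivity of $\ad$.

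Finally, (3) is the part of degree $2$ of $g(\ad\zeta)g^{-1}=\ad(g\zeta)$.
\end{proof}

\subsection{Two obstruction maps}

Given $u\in U^+(K)$, Lemma \ref{lem:basic} and (K2) provide $g\in H^+(K)$ with $g_1=u_1$. Write $u=gc$ and define
\[ \kappa_2(u)=c_2+S(K)\in C_2(K),\qquad\kappa_3(u)=c_3\in C_3(K). \]

\begin{lemma}\label{lem:kappa}
The maps $\kappa_p$ are well-defined natural homomorphisms with $\kappa_p(\lambda\cdot u)=\lambda^p\kappa_p(u)$, and $H^+(K)=\ker\kappa_2\cap\ker\kappa_3$.
\end{lemma}
\begin{proof}
If $c_1=c_1'=0$, then $(cc')_p=c_p+c_p'$ for $p=2,3$. Two choices of $g$ differ by some $\exp(z)$, so $\kappa_p$ is well defined. It is a homomorphism because $c$ is central. Naturality and homogeneity are clear. If both maps kill $u$, we can choose $g$ such that $c_2=c_3=0$, and then $u=g$.
\end{proof}

If $K'$ is a $K$-algebra that is free of finite positive rank, then $E(K')=E(K)\otimes_KK'$ and $C_p(K')=C_p(K)\otimes_KK'$. Hence
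\begin{equation}\label{eq:descent}
H^\pm(K')\cap U^\pm(K)=H^\pm(K).
\end{equation}
For the same reason we may compare coefficients of indeterminates in identities with values in $C_p$, by working over truncated polynomial rings.

\begin{lemma}\label{lem:power}
Let $p\in\{2,3\}$ and $m\ge1$. Let $\varphi\colon H^\pm\to C_p$ be a nonzero natural homomorphism of functors on $K$-algebras such that $\varphi(\lambda\cdot g)=\lambda^m\varphi(g)$. Then $m$ is a power of $p$.
\end{lemma}
\begin{proof}
The element $c=(\lambda\cdot g)^{-1}(\mu\cdot g)^{-1}((\lambda+\mu)\cdot g)$ has $c_1=0$ and $c_2=\lambda\mu(2g_2-g_1^2)$. By Lemma \ref{lem:basic}(3) and (K1), some product $c'$ of commutators in $H^\pm$ has $c_2'=c_2$. Lemma \ref{lem:basic}(2) gives $c=c'$, so $\varphi(c)=0$. Thus $(\lambda+\mu)^m\varphi(g)=(\lambda^m+\mu^m)\varphi(g)$, and $\binom mi\varphi(g)=0$ for $0<i<m$. If $m$ is not a power of $p$, one of these binomial coefficients is prime to $p$, and then $\varphi=0$.
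\end{proof}

\begin{remark}
If $1/6\in\Phi$, then $H^+=U^+$. In general the two groups differ. For the Jordan pair $(F,F)$ with zero operators over a field $F$ of characteristic $2$, a nonzero linear map $d\colon L_{-1}\to L_1$ gives an element $1+d$ of $U^+(F)\setminus H^+(F)$.
\end{remark}

\section{The projective elementary group}\label{se:group}

We factor a product of a positive and a negative automorphism in the opposite order, and prove that $H^+$ and $H^-$ are closed under this operation. We then apply the result to conjugates of the grading torus.

\subsection{Gauss decompositions}\label{ss:gauss}

Let $w\in E(K)[[s,t]]$ have constant term $1$. Its \emph{support} is the set of $(i,j)\neq(0,0)$ for which $s^it^j$ has a nonzero coefficient. We call $w$ \emph{multiplicative} if $w[a,b]=[wa,wb]$ for all $a,b\in L_K$.

\begin{lemma}\label{lem:factor}
Let $\Sigma',\Sigma''\subseteq\mathbb N^2\setminus\{0\}$ be disjoint, and suppose that $\Sigma'$, $\Sigma''$ and their union are closed under addition. If $w$ has support in the union, then $w=w'w''$ for unique series with constant term $1$ and supports in $\Sigma'$ and $\Sigma''$. If $w$ is multiplicative, so are $w'$ and $w''$.
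\end{lemma}
\begin{proof}
The coefficients of $w'$ and $w''$ are determined by recursion on the total degree. If $w$ is multiplicative, then
\[ w'^{-1}[w'a,w'b]=w''[w''^{-1}a,w''^{-1}b]. \]
The nonconstant terms on the left have exponents in $\Sigma'$, and those on the right have exponents in $\Sigma''$. So both sides equal $[a,b]$.
\end{proof}

Let $x\in U^+(K)$ and $y\in U^-(K)$. Applying the lemma twice, we obtain
\[ (s\cdot x)(t\cdot y)=Y(s,t)\,\beta(s,t)\,X(s,t), \]
with multiplicative factors supported on $i<j$, $i=j$ and $i>j$ respectively. In each factor, the coefficient of $s^it^j$ is a sum of products of components of $x$ and $y$ whose degrees add up to $i$ and $-j$. In particular it has degree $i-j$, and it vanishes if $|i-j|>4$.

Suppose that $x$ or $y$ lies in $1+\tau E(K)$ for a nilpotent $\tau\in K$. Then the three series are polynomials. Putting $s=t=1$ gives the \emph{Gauss decomposition}
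\[ xy={}^xy\;\beta(x,y)\;x^y, \]
with ${}^xy\in U^-(K)$, $x^y\in U^+(K)$ and $\beta(x,y)$ an automorphism of degree $0$. These factors are congruent to $y$, $1$ and $x$ modulo $\tau$.

In any $\mathbb Z$-graded algebra with bounded degrees, a factorization of this shape with invertible middle factor is unique. Indeed, $Y\beta X=Y'\beta'X'$ gives $Y'^{-1}Y\beta=\beta'X'X^{-1}$, and both sides must have degree $0$. Inverting the decomposition of $xy$ gives that of $y^{-1}x^{-1}$ for the opposite pair.

The degrees of the coefficients show that
\begin{equation}\label{eq:scale}
{}^x(\lambda\cdot y)=\lambda\cdot({}^{\lambda\cdot x}y),\qquad\beta(x,\lambda\cdot y)=\beta(\lambda\cdot x,y),\qquad(\lambda\cdot x)^y=\lambda\cdot(x^{\lambda\cdot y})
\end{equation}
whenever $\lambda$ is nilpotent or $(x,y)$ is as above. For $x,x'\in U^+(K)$ and $y,y'\in U^-(K)\cap(1+\tau E(K))$, uniqueness gives
\begin{equation}\label{eq:cocycle}
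x^{yy'}=(x^y)^{y'},\qquad(x'x)^y=\beta^{-1}\,x'^{\,Y}\beta\;x^y,\quad\text{where }Y={}^xy,\ \beta=\beta(x,y).
\end{equation}

Separating all slopes by Lemma \ref{lem:factor} gives the factorization of \cite[Definition 2.1]{BDS},
\[ (s\cdot x)(t\cdot y)(s\cdot x)^{-1}=\prod o_{i,j}(s,t). \]
The product runs over the coprime pairs $(i,j)$ with $j>0$, in increasing order of $i/j$, and $o_{i,j}$ is a multiplicative series in $s^it^j$. For $i>j$ it is a polynomial, with $o_{i,j}(1,1)\in U^+(K)$. By uniqueness,
\begin{equation}\label{eq:slopes}
X(s,t)=\Big(\prod_{i>j}o_{i,j}(s,t)\Big)(s\cdot x).
\end{equation}
We can now state the last property that we take from \cite{BDS}.
\begin{enumerate}
\item[(K4)] If $x\in H^+(K)$ and $y\in H^-(K)$, then $o_{2,1}(1,1)\in H^+(K)$.
\end{enumerate}
In the notation of \cite{BDS}, this element is $\exp(Q^{\mathrm{grp}}_xy)$. See \cite[Remark 3.23]{BDS} and the verification in the second half of the proof of \cite[Theorem 3.26]{BDS}, which does not use projectivity.

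\subsection{Quasi-inverses}

Let $B(K)$ be the set of automorphisms $h$ of $L_K$ of degree $0$ such that
\[ h^{-1}H^+(K)h\subseteq H^+(K),\qquad hH^-(K)h^{-1}\subseteq H^-(K). \]
It is closed under products. For $n\ge1$ we consider the following statement.
\begin{enumerate}
\item[$(\mathrm S_n)$] For all $K$, all $\tau\in K$ with $\tau^n=0$, and all $x\in H^+(K)$ and $y\in H^-(K)$, we have $x^{\tau\cdot y}\in H^+(K)$ and ${}^{\tau\cdot x}y\in H^-(K)$.
\end{enumerate}

\begin{lemma}\label{lem:normalize}
Assume $(\mathrm S_n)$, and let $\tau,x,y$ be as in that statement. Then ${}^x(\tau\cdot y)\in\tau\cdot H^-(K)$ and $\beta(x,\tau\cdot y)\in B(K)$.
\end{lemma}
\begin{proof}
By \eqref{eq:scale}, the element $Y={}^x(\tau\cdot y)$ lies in the group $\tau\cdot H^-(K)$. By $(\mathrm S_n)$ and the first formula of \eqref{eq:cocycle}, the map $x'\mapsto x'^{\,Y}$ is a permutation of $H^+(K)$. The second formula now shows that $\beta=\beta(x,\tau\cdot y)$ satisfies $\beta^{-1}H^+(K)\beta\subseteq H^+(K)$. Since $\beta=\beta(\tau\cdot x,y)$, the other inclusion follows by symmetry.
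\end{proof}

\begin{theorem}\label{thm:quasi}
The statement $(\mathrm S_n)$ holds for all $n$.
\end{theorem}
\begin{proof}
The case $n=1$ is trivial. Assume $(\mathrm S_n)$, fix $p\in\{2,3\}$, and put $R=K[t]/(t^{n+1})$. For $x\in H^+(K)$ and $y\in H^-(K)$, the statement $(\mathrm S_n)$ over $K[t]/(t^n)$ gives
\[ \kappa_p(x^{t\cdot y})=t^nf(x,y) \]
for some $f(x,y)\in C_p(K)$, which is natural in $K$. By Lemma \ref{lem:kappa}, specialization and symmetry, it suffices to prove that $f=0$. Substituting $\lambda t$ for $t$ and using \eqref{eq:scale}, we find
\begin{equation}\label{eq:bidegree}
f(x,\lambda\cdot y)=\lambda^nf(x,y),\qquad f(\lambda\cdot x,y)=\lambda^{n+p}f(x,y).
\end{equation}

We will use two observations. First, let $\tilde x\in H^+(R)$ and $\tilde y\in H^-(R)$ reduce to $x$ and $y$ modulo $t$. Apply the definition of $f$ over $R$ with a new variable, and specialize that variable to $t$. This gives
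\begin{equation}\label{eq:special}
\kappa_p(\tilde x^{t\cdot\tilde y})=t^nf(\tilde x,\tilde y)=t^nf(x,y).
\end{equation}
Second, if $u\in U^\pm(R)$ lies in $H^\pm$ modulo $t^n$, then lifting gives
\begin{equation}\label{eq:lift}
u=gc,\qquad g\in H^\pm(R),\quad c\in U^\pm(R)\cap(1+t^nE(R)).
\end{equation}
Such a $c$ commutes with $1+tE(R)$ and satisfies $t\cdot c=1$.

\emph{Step 1: $f$ is a homomorphism in $y$.} Write $x^{t\cdot y}=gc$ as in \eqref{eq:lift}. Then $g\equiv x\pmod t$ and $\kappa_p(c)=t^nf(x,y)$. Since $c$ commutes with $t\cdot y'$, we have
\[ x^{t\cdot(yy')}=(gc)^{t\cdot y'}=g^{t\cdot y'}c. \]
Now \eqref{eq:special} gives $f(x,yy')=f(x,y')+f(x,y)$.

\emph{Step 2: the dependence on $x$.} Fix $y$ and write $f(x)=f(x,y)$ and $\beta_x=\beta(x,t\cdot y)$. By Lemma \ref{lem:normalize} over $K[t]/(t^n)$, we can define $b(x',x)\in C_p(K)$ for $x,x'\in H^+(K)$ by
\[ \kappa_p(\beta_x^{-1}x'\beta_x)=t^nb(x',x). \]
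As in \eqref{eq:special}, the left side does not change if $x'$ is replaced by an element of $H^+(R)$ congruent to it modulo $t$. Since $\beta_{\mu\cdot x}=\beta(x,\mu t\cdot y)$, we have
\begin{equation}\label{eq:b}
b(\lambda\cdot x',\mu\cdot x)=\lambda^p\mu^nb(x',x).
\end{equation}
Apply \eqref{eq:lift} to ${}^{t\cdot x}y$. By \eqref{eq:scale}, we get $Y={}^x(t\cdot y)=t\cdot\tilde y$ with $\tilde y\in H^-(R)$ and $\tilde y\equiv y\pmod t$. So $x'^{\,Y}=gc$ as in \eqref{eq:lift}, with $g\equiv x'\pmod t$ and $\kappa_p(c)=t^nf(x')$. By \eqref{eq:cocycle},
\[ (x'x)^{t\cdot y}=(\beta_x^{-1}g\beta_x)\,c\;x^{t\cdot y}, \]
and therefore
\begin{equation}\label{eq:defect}
f(x'x)=f(x')+f(x)+b(x',x).
\end{equation}

\emph{Step 3: the case $n\ne p$.} We claim that $b=0$. If $x'_1=0$, then $\lambda\cdot x'$ is central. So \eqref{eq:defect} and \eqref{eq:b} give $\lambda^pb(x',x)=\lambda^nb(x,x')$, and both sides vanish. For general $x'$, write $x'x=xx'[x',x]$. The case just treated yields
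\[ b(x',x)-b(x,x')=f([x',x]). \]
Lemma \ref{lem:basic}(2) shows that $[\lambda\cdot x',x]=[x',\lambda\cdot x]$. Hence
\[ \lambda^pb(x',x)-\lambda^nb(x,x')=\lambda^nb(x',x)-\lambda^pb(x,x'), \]
so $b(x',x)=-b(x,x')$. Replacing $x'$ by $\lambda\cdot x'$ in this last identity gives $b=0$.

Thus $f$ is a homomorphism in each variable. If $f\ne0$, then Lemma \ref{lem:power} and \eqref{eq:bidegree} show that $n$ and $n+p$ are both powers of $p$. This is false for $n=1$. It is also false if $p^2$ divides $n$, since then $n+p\equiv p\pmod{p^2}$. As $n\neq p$, we conclude that $f=0$.

\emph{Step 4: the case $n=p$.} By \eqref{eq:slopes}, we have $\kappa_p(x^{t\cdot y})=\sum_{i>j}\kappa_p(o_{i,j}(1,t))$, where only finitely many terms are nonzero. Adjoin to $R$ an element $\theta$ with $\theta^{i-j}=t$. Then $o_{i,j}(1,t)=\theta^j\cdot o_{i,j}(1,1)$, so
\[ \kappa_p(o_{i,j}(1,t))=\theta^{jp}\,\kappa_p(o_{i,j}(1,1)). \]
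This contributes to the coefficient of $t^p=\theta^{(i-j)p}$ only if $(i,j)=(2,1)$. That contribution is zero by (K4).
\end{proof}

\begin{corollary}\label{cor:gauss}
Let $R=K[t]/(t^m)$, $x\in H^+(R)$ and $y\in H^-(R)$. If $x$ or $y$ is congruent to $1$ modulo $t$, then ${}^xy\in H^-(R)$, $\beta(x,y)\in B(R)$ and $x^y\in H^+(R)$.
\end{corollary}
\begin{proof}
By symmetry we may assume $y\equiv1$. Then $y_1\in t\ad(L_{-1}\otimes R)$, so $y=(t\cdot g)\exp(z')$ with $g\in H^-(R)$ and $z'\in G_2^-\otimes R$. The constant term of $z'$ has trivial exponential and can be omitted. Thus
\begin{equation}\label{eq:kernel}
y=(t\cdot g)\exp(tz),\qquad z\in G_2^-\otimes R.
\end{equation}
Over $R[\theta]/(\theta^2-t)$ we have $y=\theta\cdot\big((\theta\cdot g)\exp(z)\big)$. So the claims hold over this ring by Theorem \ref{thm:quasi} and Lemma \ref{lem:normalize}. They descend to $R$ by \eqref{eq:descent}.
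\end{proof}

\begin{lemma}\label{lem:formal}
Let $R=K[t]/(t^m)$. Let $\mathcal F$ be the set of products $yhx$ with $y\in H^-(R)$, $h\in B(R)$ and $x\in H^+(R)$, all three congruent to $1$ modulo $t$. Then $\mathcal F$ is stable under conjugation by $H^+(R)$ and $H^-(R)$.
\end{lemma}
\begin{proof}
For $g\in H^+(R)$ we have
\[ g\,yhx\,g^{-1}={}^gy\cdot\big(\beta(g,y)h\big)\cdot\big(h^{-1}g^yh\,xg^{-1}\big). \]
The three factors lie in $H^-(R)$, $B(R)$ and $H^+(R)$ by Corollary \ref{cor:gauss}, and each is congruent to $1$. The case $g\in H^-(R)$ is symmetric.
\end{proof}

\subsection{Recovering the pair from the group}

Let $\mathcal E(K)$ be either $E(K)$ or, as in \cite{BDS}, the algebra $\End_\Phi(L)\otimes K$. Without projectivity these can differ, and we treat both. Let $G(K)$ be the group of units of $\mathcal E(K)$ generated by $\exp G^+(K)$ and $\exp G^-(K)$, and let $G^0(K)$ be its subgroup of elements of degree $0$. We put
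\[ \Lie(G)=\{d\in\End_\Phi(L)\mid1+\epsilon d\in G(\Phi[\epsilon])\},\qquad\epsilon^2=0. \]

\begin{theorem}\label{thm:main}
Let $(G^+,G^-)$ be any operator Kantor pair over any ring $\Phi$, and let $K$ be any $\Phi$-algebra.
\begin{enumerate}
\item Suppose that $hu\in G(K)$, where $h$ is invertible of degree $0$ and $u\in1+\mathcal E(K)_{>0}$. Then $u\in\exp G^+(K)$. In particular,
\[ G(K)\cap\big(1+\mathcal E(K)_{>0}\big)=\exp G^+(K), \]
and the elements $hu$ of $G(K)$ form the group $G^0(K)\ltimes\exp G^+(K)$. The same holds with the signs reversed.
\item We have $\Lie(G)=\Lie(G^-)\oplus\Lie(G)_0\oplus\Lie(G^+)$, and this is a $5$-graded Lie subalgebra of $\End_\Phi(L)$.
\end{enumerate}
\end{theorem}

For $\mathcal E=E$, the group $G^0(K)\ltimes\exp G^+(K)$ is the stabilizer in $G(K)$ of the filtration by the modules $L_{\ge i}\otimes K$. Since $\exp$ is injective for $K=\Phi$, the groups $G^\pm(\Phi)$ themselves are determined by $G(\Phi)$ and the grading.

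\begin{proof}
(1) Put $R=K[t]/(t^5)$ and $\lambda=1+t$, and let $\delta$ act on $L_i\otimes R$ as $\lambda^i$. Conjugation by $\delta$ is $v\mapsto\lambda^{\pm1}\cdot v$ on $U^\pm(R)$, so $\delta\in\mathcal F$. We claim that every $g\in G(K)$ satisfies
\begin{equation}\label{eq:torus}
g^{-1}\delta g\delta^{-1}\in\exp G^-(R)\cdot\mathcal E(R)_0^\times\cdot\exp G^+(R).
\end{equation}
For $\mathcal E=E$ this follows from Lemma \ref{lem:formal}. If $K$ is free over $\Phi$, then $\End_\Phi(L)\otimes R$ is a graded subalgebra of $E(R)$, so \eqref{eq:torus} also holds for the second choice of $\mathcal E$. For arbitrary $K$, lift the factors of $g$ to a polynomial ring over $\Phi$ that maps onto $K$, and push \eqref{eq:torus} forward.

For $g=hu$, the left side of \eqref{eq:torus} is $u^{-1}(\lambda\cdot u)$. By uniqueness of the factorization,
\begin{equation}\label{eq:test}
u^{-1}(\lambda\cdot u)\in\exp G^+(R).
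\end{equation}
This property is preserved if we multiply $u$ on the right by an element of $\exp G^+(K)$. The component of degree $1$ in \eqref{eq:test} is $tu_1$, so $u_1\in\ad(L_1\otimes K)$. We may therefore assume that $u_1=0$. Then (K2) gives $z^{(0)},\dots,z^{(4)}\in G_2^+\otimes K$ with
\[ u^{-1}(\lambda\cdot u)=\prod_{i=0}^4\big(1+t^iz^{(i)}_2+t^{2i}z^{(i)}_4\big). \]
In degree $2$, the coefficient of $t^2$ gives $u_2=z_2^{(2)}$. After a second modification of $u$ we may assume that $u_1=u_2=0$. In the corresponding product all $z_2^{(i)}$ now vanish, so
\[ (\lambda^3-1)u_3=0,\qquad(\lambda^4-1)u_4=\sum_it^{2i}z_4^{(i)}. \]
The coefficients of $t^3$ and $t^4$ give $u_3=0$ and $u_4=z_4^{(2)}$. Hence $u=\exp(z^{(2)})$. The remaining claims of (1) follow at once.

(2) The two choices of $\mathcal E$ agree on $\Phi[\epsilon]$. By \eqref{eq:kernel}, the elements of $H^\pm(\Phi[\epsilon])$ congruent to $1$ are the elements $1+\epsilon(\ad a+z_2)$ with $(a,z)\in L_{\pm1}\oplus G_2^\pm$. By (K3), this identifies $\Lie(G^\pm)$ with a submodule of $\Lie(G)$.

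Every generator of $G(\Phi[\epsilon])$ is the product of such an element and an element of $H^\pm(\Phi)$. So $\Lie(G)$ is spanned by the $G(\Phi)$-conjugates of $\Lie(G^+)$ and $\Lie(G^-)$. By Lemma \ref{lem:formal}, these lie in $\Lie(G^-)\oplus E(\Phi)_0\oplus\Lie(G^+)$. Since $\Lie(G)$ contains the two outer summands, it has the stated decomposition.

Finally, let $d\in\Lie(G)$ be homogeneous and $g\in H^\pm(\Phi)$. All homogeneous components of $gdg^{-1}$ lie in $\Lie(G)$, and so $[\Lie(G^\pm),d]\subseteq\Lie(G)$. Thus $\Lie(G)$ is normalized by $\Lie(G^\pm)$ and by their conjugates, which span it.
\end{proof}

\begin{remark}\label{rem:hopf}
Projectivity cannot be dropped from \cite[Theorem 1.46]{BDS}, which recovers a vector group from its universal representation. For $\mathbb Z/2\mathbb Z$ over $\mathbb Z$, with generator $g$, that representation is the divided power algebra. Its component of degree $2$ is cyclic of order $4$, generated by $g_2$. The series $1+2g_2t^2$ is group-like and does not come from the group.
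\end{remark}

\section{Kantor pairs over rings without $1/30$}\label{se:kantor}

We use Kantor pairs over arbitrary rings as defined in \cite[Definition 3.17]{BDS}. If $\mathcal L$ is a $5$-graded Lie algebra, then $(\mathcal L_1,\mathcal L_{-1})$ is a Kantor pair with $V_{x,y}z=[[x,y],z]$. We say that a Kantor pair \emph{comes from} an operator Kantor pair if it is isomorphic to the pair $(L_1,L_{-1})$ of the latter.

A Lie monomial of odd length in elements of $\mathcal L_{\pm1}$ is a linear combination of iterated triple brackets, and each triple bracket can be expressed through $V$. Its value therefore depends only on the Kantor pair, and not on $\mathcal L$.

\subsection{A criterion over rings with $1/6$}

\begin{definition}
Let $1/6\in\Phi$. For $x\in\mathcal L_{\pm1}$ and $i\le4$, put $x^{(i)}=(\ad x)^i/i!$. For $y,y_1,\dots,y_4\in\mathcal L_{\mp1}$ and $b\in\mathcal L_{\mp2}$, define
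\[ \omega_x(y,b)=\sum_{i=1}^3[x^{(i)}y,x^{(5-i)}b],\qquad\Omega_x(y_1,y_2,y_3,y_4)=\big[\omega_x(y_1,[y_2,y_3]),y_4\big]. \]
\end{definition}

The expression $\Omega$ has length $9$, so it is an invariant of the Kantor pair. Expanding $(\ad x)^5[y,b]=0$ gives $5\omega_x=0$. In characteristic $5$, the map $\omega_x$ is a component of Gerstenhaber's squaring cocycle of $\ad x$ \cite{Ger64}.

\begin{theorem}\label{thm:criterion}
Let $1/6\in\Phi$ and let $P=(P^+,P^-)$ be a Kantor pair. The following are equivalent.
\begin{enumerate}
\item $P$ comes from an operator Kantor pair.
\item $\Omega_x=0$ for all $x\in P^+\cup P^-$.
\item $\Omega_x=0$ for all $x$ in some spanning sets of $P^+$ and $P^-$.
\end{enumerate}
In this case the operator Kantor pair is unique up to isomorphism.
\end{theorem}
\begin{proof}
Let $L$ be the standard Lie algebra of $P$. It satisfies (K1), and $L_{\pm2}$ acts faithfully on $L_{\mp1}$. By \cite[Lemma 4.1 and Corollary 4.5]{BDS}, $P$ comes from a unique pre-Kantor pair, which acts on $L$ through the maps
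\[ \exp(l)=\sum_{i=0}^4(\ad l)^i/i!,\qquad l\in(L_{\pm1}\oplus L_{\pm2})\otimes K. \]
By \cite[Lemma 3.25, Theorem 4.3 and Remark 4.4]{BDS}, it is an operator Kantor pair if and only if all these maps are automorphisms.

Let $x\in L_1$ and $\lambda\in K$. Take $y\in L_{-1}\cup L_1\cup\{\zeta\}$ and a homogeneous $b\in L$, and expand
\[ [\exp(\lambda x)y,\exp(\lambda x)b]-\exp(\lambda x)[y,b] \]
in powers of $\lambda$. The terms of order at most $4$ vanish by the Leibniz rule. A term of order $n\ge5$ has degree $n+\deg y+\deg b$. It can thus be nonzero only if $n=5$, $y\in L_{-1}$ and $b\in L_{-2}$, and then it equals $\lambda^5\omega_x(y,b)$. So (1) implies (2), which trivially implies (3).

Suppose that $\Omega_x=0$. Then $\omega_x=0$, by faithfulness and because $L_{-2}=[L_{-1},L_{-1}]$. The displayed expression vanishes for $y$ in a generating set of $L$, so $\exp(\lambda x)$ is an automorphism. For $l\in L_2\otimes K$, the map $\exp(l)$ is an automorphism by the Leibniz rule, since $(\ad l)^3=0$. Moreover, $\exp(l)\exp(l')=\exp(l+l'+\frac12[l,l'])$. Under (3), these automorphisms therefore generate all positive exponentials. The negative ones are treated symmetrically, and (1) follows.
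\end{proof}

\subsection{Optimality of $1/30$}

Our first example uses the classical module on which Lie's theorem fails in positive characteristic \cite[Chapter II]{Jac62}. In semidirect products, a module is regarded as an abelian ideal.

\begin{example}\label{ex:heis}
Let $F$ be a field of characteristic $5$. The Heisenberg algebra $\mathfrak h=\langle x,y,z\rangle$, with $[x,y]=z$, acts on $N=F[X]/(X^5)$ by
\[ x\mapsto X,\qquad y\mapsto-d/dX,\qquad z\mapsto1. \]
Write $n_i=X^i$, and give $x,z,y,n_i$ the degrees $1,0,-1,i-2$. Then $\mathfrak h\ltimes N$ is $5$-graded, with Kantor pair $(\langle x,n_3\rangle,\langle y,n_1\rangle)$. We have $[n_1,y]=n_0$ and $x^{(2)}y=0$, so
\[ \omega_x(y,n_0)=[z,x^{(4)}n_0]=-n_4,\qquad\Omega_x(y,n_1,y,y)=n_3\ne0. \]
The dimensions $(2,2)$ are as small as possible, because $\Omega\ne0$ forces $L_2\neq0$ and $L_{-2}\ne0$ in the standard Lie algebra.
\end{example}

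\begin{theorem}\label{thm:sharp}
Every Kantor pair over a ring $\Phi$ comes from an operator Kantor pair if and only if $1/30\in\Phi$.
\end{theorem}
\begin{proof}
Sufficiency is \cite[Corollary 4.5]{BDS}. Otherwise, let $p\in\{2,3,5\}$ be the smallest prime that is not invertible, and let $F$ be a residue field of $\Phi$ of characteristic $p$. We regard Kantor pairs over $F$ as Kantor pairs over $\Phi$. If $p=5$, then $1/6\in\Phi$, and Example \ref{ex:heis} and Theorem \ref{thm:criterion} apply.

For $p=2$, let $x$ act as $X$ on $F[X]/(X^3)$, with $\deg x=1$ and $\deg X^i=i-1$. The semidirect product is $3$-graded. For $a=X^0$ we have $(\ad x)^2a\ne0$. Suppose that its Kantor pair comes from an operator Kantor pair with Lie algebra $L$. Then $2L_1=0$ and $[L_2,L_{-1}]=[[L_1,L_1],L_{-1}]=0$. For $g\in G^+(\Phi)$ lying over $x$, Lemma \ref{lem:basic}(3) gives
\[ (\ad x)^2a=2g_2a+[g_2\zeta,a]=0, \]
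a contradiction.

For $p=3$, let commuting elements $x,y$ of degrees $1,-1$ act as $X,Y$ on $F[X,Y]/(X^4,Y^2)$, where $\deg X^iY^j=i-j-1$. The semidirect product is $5$-graded. For $a=X^0Y^0$ we have $[y,(\ad x)^3a]=X^3Y\ne0$. In an operator Kantor pair, however, $g_1^3=3(g_1g_2-g_3)$ by \cite[Remark 1.37]{BDS}. This would put the same element in $3L_1=0$.
\end{proof}

\section{Structurable algebras in characteristic $5$}\label{se:struct}

We now show that a unit does not remove the obstruction. Let $F$ be a field of characteristic $5$. The example rests on the fact that $T^4\,dT$ is not exact over $F$, which gives a central extension of a current algebra as in \cite{KL82}. We construct a module with five degrees on which the center acts nontrivially. It is modeled on the Weyl modules of \cite{CP01}.

\subsection{A central extension and a module}

Let $\mathfrak g=\big(\mathfrak{sl}_2(F)\otimes F[T]/(T^5)\big)\oplus Fc$, with $c$ central and
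\[ [aT^i,bT^j]=[a,b]T^{i+j}+i\,\delta_{i+j,5}\tr(ab)\,c\qquad(0\le i,j\le4). \]
The bracket is alternating because $5=0$. The central term in the Jacobi identity for $aT^i,bT^j,dT^l$ with $i+j+l=5$ is $2(i+j+l)\tr([a,b]d)\,c=0$.

Write $e_i,h_i,f_i$ for $eT^i,hT^i,fT^i$, where $e,h,f$ is the standard basis of $\mathfrak{sl}_2$. We give these elements \emph{degrees} $1,0,-1$ and \emph{level} $i$, and we give $c$ degree $0$ and level $5$. Then $\mathfrak g=\mathfrak{sl}_2\ltimes\mathfrak n$, where $\mathfrak n$ is the part of positive level.

\begin{construction}
Let $W$ be the $\mathfrak{sl}_2$-module with basis $v_0,\dots,v_4$ and
\[ ev_j=(5-j)v_{j-1},\qquad hv_j=(4-2j)v_j,\qquad fv_j=(j+1)v_{j+1}, \]
where $v_j=0$ for all other $j$. We give $v_j$ degree $2-j$ and level $0$. In the induced module
\[ \mathcal M=U(\mathfrak g)\otimes_{U(\mathfrak{sl}_2)}W=U(\mathfrak n)\otimes W, \]
consider the elements
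\[ w_{i,j}=e_iv_j-h_iv_{j-1}-f_iv_{j-2}\qquad(1\le i\le4,\ 0\le j\le6). \]
They satisfy $f_0w_{i,j}=(j+1)w_{i,j+1}$ and $e_0w_{i,j}=(7-j)w_{i,j-1}$, with $w_{i,-1}=w_{i,7}=0$. So $\mathcal S=\sum U(\mathfrak n)w_{i,j}$ is a $\mathfrak g$-submodule, homogeneous for degree and level. Let $N$ be the quotient of $\mathcal M/\mathcal S$ by its part of level greater than $5$.
\end{construction}

\begin{lemma}\label{lem:five}
The Lie algebra $\mathcal L=\mathfrak g\ltimes N$ is finite-dimensional and $5$-graded by degree, and $h_0$ acts on $\mathcal L_i$ as $2i$. It has an involutive automorphism $\iota$ that reverses the grading and maps $e_0$ to $f_0$.
\end{lemma}
\begin{proof}
The dimension is finite since the level is bounded, and the action of $h_0$ is clear. The assignments
\[ e_i\leftrightarrow f_i,\qquad h_i\mapsto-h_i,\qquad c\mapsto c,\qquad v_j\mapsto v_{4-j} \]
define an involution of $\mathfrak g\ltimes\mathcal M$. It preserves levels and maps $w_{i,j}$ to $-w_{i,6-j}$, so it induces $\iota$. The module $N$ is generated by $v_0$. This vector is killed by every $e_i$, since $w_{i,0}=e_iv_0$. By the Poincar\'e--Birkhoff--Witt theorem, the degrees of $N$ are at most $2$. Applying $\iota$ shows that they are at least $-2$.
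\end{proof}

\begin{lemma}\label{lem:center}
We have $cv_0\ne0$ in $N$.
\end{lemma}
\begin{proof}
By homogeneity, it suffices to show that $cv_0\notin\mathcal S$. Let $M$ be the $\mathfrak g$-module generated by a vector $m$, of degree $2$ and level $0$, subject to $h_0m=4m$ and $e_im=0$ for all $i$. It is free of rank one over $U(\mathfrak a)$, where $\mathfrak a=\langle f_0,\dots,f_4,h_1,\dots,h_4,c\rangle$. Put $f^{(j)}=f_0^j/j!$ for $0\le j\le4$, and $f^{(j)}=0$ for $j<0$. Define a $U(\mathfrak n)$-linear map $\pi\colon\mathcal M\to M$ by $v_j\mapsto f^{(j)}m$. It preserves degree and level. The identity
\[ f^{(j)}e_i=e_if^{(j)}-h_if^{(j-1)}-f_if^{(j-2)} \]
shows that $\pi(w_{i,j})=0$ for $j\le4$. So $\pi(\mathcal S)$ is generated over $U(\mathfrak n)$ by the elements $\pi(w_{i,5})$ and $\pi(w_{i,6})$. These have level $i\ge1$ and degrees $-2$ and $-3$.

We determine the part of $\pi(\mathcal S)$ of degree $2$ and level $5$. Order the monomials of $U(\mathfrak n)$ with the $f_i$ on the left and the $e_i$ on the right. Since $M$ has no degrees above $2$, a monomial containing some $f_i$ contributes nothing in degree $2$. To reach degree $2$ we must then apply four of the $e_i$ to $\pi(w_{l,5})$, or five to $\pi(w_{l,6})$. Each of them raises the level by at least $1$. So the part in question is spanned by the single vector
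\[ r=-e_1^4\pi(w_{1,5})=e_1^4\big(h_1f^{(4)}+f_1f^{(3)}\big)m. \]

Filter $M$ by the submodules $M^{[l]}$ spanned by products of at most $l$ elements of $\mathfrak a$ applied to $m$. The element $e_1$ preserves this filtration. On the associated graded space $\operatorname{Sym}(\mathfrak a)$ it acts as a derivation with $f_0\mapsto h_1$ and $h_1\mapsto0$. Hence $r\equiv h_1^5m\pmod{M^{[4]}}$, and $r\notin M^{[4]}$. But $\pi(cv_0)=cm$ is a nonzero element of $M^{[1]}$, so it is not a multiple of $r$.
\end{proof}

\subsection{The structurable algebra}

We use the following theorem of Elduque, Kamiya and Okubo \cite[Theorem 2.9]{EKO}, which builds on \cite{Fau94}. Consider a Kantor triple system over a field of characteristic different from $2$ and $3$, with an element $e$ such that $\{e,e,z\}=z$ for all $z$. Then its underlying space carries a structurable algebra with unit $e$ and an involutive automorphism $\sigma$, such that $\{x,y,z\}=V_{x,\sigma(y)}z$. In particular, $(\mathrm{id},\sigma)$ is an isomorphism from the Kantor pair of the triple system to that of the algebra.

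\begin{theorem}\label{thm:struct}
Over every field $F$ of characteristic $5$ there is a finite-dimensional unital structurable algebra whose Kantor pair does not come from an operator Kantor pair. Its $5$-graded Lie algebra is not algebraic.
\end{theorem}
\begin{proof}
The product $\{x,y,z\}=\frac12[[x,\iota y],z]$ makes $\mathcal L_1$ a Kantor triple system, and $(\mathrm{id},\frac12\iota)$ identifies its Kantor pair with $(\mathcal L_1,\mathcal L_{-1})$. We have $\{e_0,e_0,z\}=\frac12[h_0,z]=z$. So $(\mathcal L_1,\mathcal L_{-1})$ is the Kantor pair of a structurable algebra. It remains to show that $\Omega\ne0$.

Take $x=e_0+e_1$ and $y=f_0-f_1+f_2-f_3+f_4$. Then
\[ [x,y]=h_0+c,\qquad x^{(2)}y=-x,\qquad x^{(3)}y=0. \]
Since $h_0$ acts as $4$ on $N_2$, we obtain
\[ \omega_x(y,v_4)=(h_0+c)x^{(4)}v_4-x\,x^{(3)}v_4=x^{(4)}cv_4=cv_0. \]
In the last step we used that $e_1$ kills the part of $N$ of level $5$, and that $e^4v_4=4!\,v_0$. As $[f_0,v_3]=4v_4$, it follows that
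\[ \Omega_x(y,f_0,v_3,f_0)=4[cv_0,f_0]=cv_1. \]
This is nonzero by Lemma \ref{lem:center}, because $e_0cv_1=4cv_0$. Theorem \ref{thm:criterion} gives the first claim. Moreover, $\omega_x\neq0$ in every $5$-graded Lie algebra with this Kantor pair, so $\exp(x)$ is not an automorphism of any of them.
\end{proof}

\begin{remark}
The Lie algebras in Example \ref{ex:heis} and Theorem \ref{thm:struct} have large abelian ideals. By \cite{Sta}, no finite-dimensional central simple example exists. We do not know whether $\Omega$ vanishes on every infinite-dimensional simple Kantor pair of characteristic $5$.
\end{remark}

\end{document}
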